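\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

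\title[Sharp finite-sample bounds for condition numbers]{Sharp Finite-Sample Bounds for Condition Numbers in Low-Rank Positive Semidefinite Matrix Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Xu found universal lower bounds for the condition numbers of positive semidefinite sensing maps on $n\times n$ positive semidefinite matrices of rank at most $r$. These bounds do not involve the number $m$ of measurements. We prove that every sensing family exceeds the nuclear-norm bound by a factor $1+c\sqrt{nr/m}$ if $m\le cn^3r$, and exceeds the operator-norm bound by a factor $1+c\,nr/m$ if $m\le cnr^2$. Both corrections have the optimal order. The least number of measurements needed to come within a factor $1+\delta$ of the universal bound is therefore of order $nr/\delta^2$ for the nuclear norm when $1/n\le\delta\le1$, and of order $nr/\delta$ for the operator norm when $1/r\le\delta\le1$. The latter result also improves the known sample size for Gaussian measurements. As an application, an embedding of $\ell_2^k$ into $\ell_1^m$ with distortion $1+\delta$ requires $m\ge ck/\delta^2$ for $1/k\le\delta\le1$.
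\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Stable recovery of low-rank matrices requires a sensing map that roughly preserves the distances between them. The condition number measures how well a map does this. Let $\HH\in\{\R,\C\}$ and $1\le r\le n/2$. A family $\A=\{A_i\}_{i=1}^m$ of positive semidefinite matrices in $\HH^{n\times n}$ defines the map
\[
\Phi_\A(H):=\bigl(\Tr(A_1H),\dots,\Tr(A_mH)\bigr).
\]
Let $\mathcal D_r$ be the set of differences of two positive semidefinite matrices of rank at most $r$. Equivalently, $\mathcal D_r$ consists of the Hermitian matrices with at most $r$ positive and at most $r$ negative eigenvalues. For the nuclear norm ($\bullet=*$) and the operator norm ($\bullet=\op$), put
\[
L_\A^\bullet:=\inf_{0\ne H\in\mathcal D_r}\frac{\|\Phi_\A(H)\|_1}{\|H\|_\bullet},\qquad
U_\A^\bullet:=\sup_{0\ne H\in\mathcal D_r}\frac{\|\Phi_\A(H)\|_1}{\|H\|_\bullet},\qquad
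\beta_\A^\bullet:=\frac{U_\A^\bullet}{L_\A^\bullet},
\]
with $\beta_\A^\bullet=\infty$ if $L_\A^\bullet=0$. Sun and Xu \cite{SX} proved that $\beta_\A^\bullet\ge\beta_0^\bullet$ for explicit constants $\beta_0^\bullet$ depending only on $r$ and $\HH$. With one exception, these constants are approached as $m\to\infty$. This leaves open what can be achieved with a given number of measurements.

\smallskip
\noindent\textbf{Question:} \emph{How many positive semidefinite measurements are needed to obtain $\beta_\A^\bullet\le(1+\delta)\beta_0^\bullet$? Can a carefully designed family do this with far fewer measurements than a random one?}
\smallskip

We determine this number up to absolute constants for all $r\le n/2$, provided that $\delta\ge1/n$ for the nuclear norm and $\delta\ge1/r$ for the operator norm.

\subsection{Related work}
Let $\xi_0,\xi_1,\dots$ be independent standard Gaussian variables in $\HH$, normalized by $\E|\xi_i|^2=1$, and let $\kappa:=\dim_\R\HH$. The constants of \cite{SX} can be written as
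\begin{align}
\beta_0^*&=\frac{2r}{\E\bigl|\sum_{i=1}^r(|\xi_i|^2-|\xi_{r+i}|^2)\bigr|}
=\frac{\sqrt\pi\,\Gamma(\kappa r/2+1)}{\Gamma(\kappa r/2+1/2)}\asymp\sqrt r,\label{eq:bnuc}\\
\beta_0^{\op}&=\frac r{\mu_r},\qquad
\mu_r:=\min_{0\le t\le1}\E\Bigl||\xi_0|^2-t\sum_{i=1}^r|\xi_i|^2\Bigr|.\label{eq:bop}
\end{align}
The inequalities $\beta_\A^\bullet\ge\beta_0^\bullet$ are \cite[Theorem~1.1]{SX}. By \cite[Theorem~1.2]{SX}, a family of $m\ge Cnr/\delta^2$ rank-one Gaussian measurements satisfies
\begin{equation}\label{eq:SXupper}
\beta_\A^\bullet\le\frac{1+\delta}{1-\delta}\,\beta_0^\bullet\qquad(0<\delta<1)
\end{equation}
with probability at least $1-2e^{-c\delta^2m}$. For the operator norm, the case $(\HH,r)=(\R,1)$ is excluded from \eqref{eq:SXupper}.

Lower bounds that depend on $m$ are known for real phase retrieval, where $r=1$. They were obtained by Xia, Xu and Xu \cite{XXX} for magnitude measurements (see also \cite{XXZ}) and by Peng, Han and Huang \cite{PHH} for intensity measurements. The bound of \cite{PHH} reads $\beta^*_\A\ge m\tan(\pi/(2m))$. It exceeds $\beta_0^*=\pi/2$ by a term of order $m^{-2}$, which does not grow with $n$.

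A parallel question concerns embeddings into $\ell_1^m$ with distortion $1+\delta$. Gordon \cite{Gor} showed that $m\le Ck/\delta^2$ is achievable for $\ell_2^k$, and Reis and Rothvoss \cite{RR} recently extended this to all $k$-dimensional subspaces of $\ell_1$. Aubrun and Lancien \cite{AL} proved a related upper bound for quantum measurements. In the other direction, Bourgain, Lindenstrauss and Milman \cite{BLM} proved that $\ell_2^k$ requires $m\ge c_k\delta^{-2(k-1)/(k+2)}$, which is sharp for fixed $k$ (see \cite{Mat,Li}). For worst-case subspaces with $k\ge C\log(1/\delta)$, Li, Wang and Woodruff \cite{LWW} obtained the lower bound $\delta^{-2}$ up to logarithms. The lower bound $ck/\delta^2$ is known for cut sparsifiers of suitably chosen graphs when $\delta>k^{-1/2}$ \cite{AKW}. We know of no earlier lower bound of this order for Euclidean space.

\subsection{Notation}
The letters $c,C$ denote positive absolute constants that may change from line to line. Subscripts indicate dependence on parameters, and $a\asymp b$ means $cb\le a\le Cb$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_4$ for the Schatten $4$-norm. All inner products $\ip uv=\re\Tr(u^*v)$ are real. The orthogonal projection onto a subspace $E$ is $P_E$. The word ``unitary'' means ``orthogonal'' when $\HH=\R$, and an isometry is a matrix $X$ with $X^*X=I$. For weights $\omega_j$ we put $\omega(J):=\sum_{j\in J}\omega_j$. Finally, $g_s$ is the density of the real normal law $N(0,s)$.

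\subsection{Our contribution}

\subsubsection{Universal Lower Bounds with a Finite Number of Measurements}
Our main result adds a correction term to each bound in \cite[Theorem~1.1]{SX}. No assumption is made on the ranks or the sizes of the $A_i$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $1\le r\le n/2$, every family $\A$ of $m$ positive semidefinite matrices in $\HH^{n\times n}$ satisfies
\[
\textup{(i)}\quad\frac{\beta_\A^*}{\beta_0^*}\ge1+\Bigl(c\sqrt{\frac{nr}m}-\frac1n\Bigr)_+,
\qquad\qquad
\textup{(ii)}\quad\frac{\beta_\A^{\op}}{\beta_0^{\op}}\ge1+\Bigl(c\,\frac{nr}m-\frac1r\Bigr)_+.
\]
\end{theorem}

The two parts are proved in Sections~\ref{sec:nuc} and~\ref{sec:op}. Part (i) matches \eqref{eq:SXupper}. Part (ii) does not, and the next theorem shows that it is \eqref{eq:SXupper} that can be improved.

\begin{theorem}\label{thm:gauss}
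Let $1\le r\le n/2$ and $(\HH,r)\ne(\R,1)$. Let $\A=\{a_ia_i^*\}_{i=1}^m$, where the $a_i\in\HH^n$ are independent standard Gaussian vectors. If $m\ge Cnr$, then with probability at least $1-e^{-n}$,
\[
\frac{\beta_\A^{\op}}{\beta_0^{\op}}\le1+C\Bigl(\frac{nr}m+\sqrt{\frac nm}\Bigr).
\]
\end{theorem}

The proof is in Section~\ref{sec:gauss}. Let $m^\bullet(n,r,\delta)$ be the least size of a positive semidefinite family with $\beta_\A^\bullet\le(1+\delta)\beta_0^\bullet$. Theorems~\ref{thm:lower} and~\ref{thm:gauss}, together with \eqref{eq:SXupper} for the nuclear norm, immediately give the following answer to the question above.

\begin{corollary}\label{cor:m}
Let $1\le r\le n/2$. Then
\[
m^*(n,r,\delta)\asymp\frac{nr}{\delta^2}\quad\text{if }\frac1n\le\delta\le1,
\qquad
m^{\op}(n,r,\delta)\asymp\frac{nr}{\delta}\quad\text{if }r\ge2\text{ and }\frac1r\le\delta\le1.
\]
Both orders are attained by rank-one Gaussian measurements.
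\end{corollary}

\begin{remark}
Some lower restriction on $\delta$ is needed in the first formula. For fixed $n$, sparsifying a nearly optimal family by \cite[Theorem~1.2]{Li} gives $m^*(n,r,\delta)=o(\delta^{-2})$ as $\delta\to0$. We do not claim that the threshold $1/n$ is best possible. We also do not determine $m^{\op}$ for $\delta\ll1/r$, where Theorem~\ref{thm:gauss} gives $m^{\op}\le Cn/\delta^2$.
\end{remark}

\subsubsection{Almost Euclidean Subspaces of $\ell_1^m$}
The case $r=1$ of the argument shows that Gordon's bound is optimal.

\begin{corollary}\label{cor:l1}
Let $1/k\le\delta\le1$. If a linear map $T:\R^k\to\R^m$ satisfies $|x|\le\|Tx\|_1\le(1+\delta)|x|$ for all $x$, then $m\ge ck/\delta^2$.
\end{corollary}

Our starting point is the Haar averaging of test matrices in \cite{SX}. To beat the Haar average, we reveal part of the randomness and adapt the remaining part to the sensing family. For the nuclear norm this is done by perturbing a covariance along a Hessian, in the spirit of Subag's Hessian descent for spin glasses \cite{Sub}. The device of passing to a component of high degree and keeping the diagonal terms of a kernel is familiar from \cite{BLM}. The other external tools are cited where they are used.

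\section{Proof of Theorem~\ref{thm:lower}\textup{(i)}: The Nuclear-Norm Lower Bound}\label{sec:nuc}

\subsection{Proof of Theorem~\ref{thm:lower}\textup{(i)} and Corollary~\ref{cor:l1}}\label{sec:red}
We begin with reductions that serve both parts of the theorem. Put $k:=n-r$ and
\[
H(X):=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}\in\mathcal D_r,\qquad X\in\HH^{k\times r}.
\]
We may assume that the condition numbers are finite. Then $X\mapsto\Phi_\A(H(X))$ is injective, so
\begin{equation}\label{eq:dim}
m\ge kr\ge nr/2.
\end{equation}
Scale $\A$ so that $S:=\sum_iA_i$ has trace one. Collecting the spectral decompositions of all the $A_i$, we write $S=\sum_j\omega_ja_ja_j^*$ with unit vectors $a_j$ and a probability vector $(\omega_j)$. Let $J$ contain, for each nonzero $A_i$, one index belonging to its largest eigenvalue. Then $|J|\le m$ and $\omega(J)=\sum_i\|A_i\|$. If $W$ is a Haar unitary and $g\in\HH^n$ is standard Gaussian, then
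\begin{equation}\label{eq:f}
\|\Phi_\A(H)\|_1\le f(H):=\sum_j\omega_j|a_j^*Ha_j|,\qquad \E f(WHW^*)=\frac1n\E|g^*Hg|.
\end{equation}

\begin{lemma}\label{lem:top}
Let $H\neq0$ be Hermitian with $\Tr H=0$, and let $\theta>0$. If $\|\Phi_\A(WHW^*)\|_1\ge\theta\|H\|_F/n$ for all unitary $W$, then $\omega(J)\ge\theta^2/2$.
\end{lemma}

\begin{proof}
Unitary conjugation acts irreducibly on the traceless Hermitian matrices, a real space of dimension at least $n^2/2$. Hence $\E\ip{A_i}{WHW^*}^2\le2\|A_i\|_F^2\|H\|_F^2/n^2$. It follows that
\[
\theta\le\sqrt2\sum_i\|A_i\|_F\le\sqrt2\sum_i(\|A_i\|\Tr A_i)^{1/2}\le\sqrt{2\omega(J)}.\qedhere
\]
\end{proof}

The main work lies in the next proposition, whose proof is postponed to Section~\ref{sec:prop}.

\begin{proposition}\label{prop:main}
For every $K\ge1$ there is $c_K>0$ with the following property. Let $k\ge r\ge1$ and $\delta\ge0$ satisfy $\eps:=\delta+1/k\le c_K$. Let $(\omega_j)$ be a finite probability vector, and let $b_j\in\HH^k$ and $d_j\in\HH^r$ be unit vectors. Suppose that
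\begin{equation}\label{eq:A}
\sum_j\omega_j|\re b_j^*Xd_j|\ge(1-\delta)\sqrt{\frac2{\pi\kappa k}}
\end{equation}
for every isometry $X\in\HH^{k\times r}$, and that
\begin{equation}\label{eq:B}
\sum_j\omega_jb_j^*Bb_j\le K\sqrt{\frac{\Tr B}r},\qquad
\sum_j\omega_jd_j^*Bd_j\le K\sqrt{\frac{\Tr B}r}
\end{equation}
for all matrices $0\preceq B\preceq I$ of the appropriate sizes. Then every index set $J$ with $\omega(J)\ge1/K$ satisfies $|J|\ge c_Kkr/\eps^2$.
\end{proposition}

We will use the following fact. If $X$ is a Haar isometry and $b,d$ are unit vectors, then $Xd$ is uniform on the unit sphere of $\R^{\kappa k}$. Therefore, with $\gamma\sim N(0,I_{\kappa k})$,
\begin{equation}\label{eq:theta}
\theta_k:=\E|\re b^*Xd|=\frac{\sqrt{2/\pi}}{\E|\gamma|}\ge\sqrt{\frac2{\pi\kappa k}},\qquad\theta_k\asymp k^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(i)}]
Write $\beta_\A^*=(1+\delta)\beta_0^*$, where $\delta\ge0$ by \cite[Theorem~1.1]{SX}. We must show that $\delta+1/n\ge c\sqrt{nr/m}$. By \eqref{eq:dim}, we may assume that $\delta+1/n$ is below any given absolute constant.

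Let $\mathcal O$ be the unitary orbit of $\diag(I_r,-I_r,0)$. By \eqref{eq:bnuc} and \eqref{eq:f}, the mean of $f$ on $\mathcal O$ is $\bar f:=2r/(n\beta_0^*)\asymp\sqrt r/n$. Thus $L_\A^*\le1/(n\beta_0^*)$. Testing on the projection onto a top eigenvector of $S$ gives $U_\A^*\ge\|S\|\ge1/n$. Consequently,
\begin{equation}\label{eq:orbit}
\|S\|\le2/n,\qquad f(H)\ge\|\Phi_\A(H)\|_1\ge(1-\delta)\bar f\quad(H\in\mathcal O).
\end{equation}
Lemma~\ref{lem:top} now gives $\omega(J)\ge c$.

In a Haar-distributed orthonormal basis, write $a_j=(\hat b_j,\hat d_j)\in\HH^k\oplus\HH^r$. Put
\[
b_j:=\hat b_j/|\hat b_j|,\qquad d_j:=\hat d_j/|\hat d_j|,\qquad\rho_j:=|\hat b_j||\hat d_j|,\qquad\Omega:=\sum_j\omega_j\rho_j.
\]
For an isometry $X$ we have $H(X)\in\mathcal O$ and $f(H(X))=2\sum_j\omega_j\rho_j|\re b_j^*Xd_j|$. Averaging over $X$ gives $2\theta_k\Omega\ge(1-\delta)\bar f$. Averaging over the basis as well shows that $\bar\rho:=\E\rho_j=\E\Omega$ equals $\bar f/(2\theta_k)\asymp\sqrt{r/n}$. Hence $\Omega-(1-\delta)\bar\rho$ is nonnegative and has mean $\delta\bar\rho$.

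Moreover, $\Omega\le(\sum_j\omega_j|\hat d_j|^2)^{1/2}\le\sqrt{2r/n}\le C\bar\rho$ in every basis. The variable $\sum_{j\in J}\omega_j\rho_j$ is thus at most $C\bar\rho$ and has mean at least $c\bar\rho$. It therefore exceeds $c\bar\rho/2$ with probability bounded below by an absolute constant. By Markov's inequality, there is a basis in which
\[
(1-\delta)\bar\rho\le\Omega\le(1+C\delta)\bar\rho,\qquad\sum_{j\in J}\omega_j\rho_j\ge c\,\Omega.
\]
Fix this basis and put $\omega_j':=\omega_j\rho_j/\Omega$. By \eqref{eq:theta} and \eqref{eq:orbit}, these weights satisfy \eqref{eq:A} with $C\delta$ in place of $\delta$. For $0\preceq B\preceq I$ we have $\rho_jb_j^*Bb_j\le|B^{1/2}\hat b_j|$. The Cauchy--Schwarz inequality then gives
\[
\sum_j\omega_j'b_j^*Bb_j\le\Omega^{-1}(\|S\|\Tr B)^{1/2}\le C\sqrt{\Tr B/r}.
\]
The same argument applies to the $d_j$. Proposition~\ref{prop:main}, with an absolute constant $K$, yields $m\ge|J|\ge c\,nr/(\delta+1/n)^2$.
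\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:l1}]
Since $m\ge k$, we may assume that $\delta$ is small. Write $\|Tx\|_1=\Omega\sum_{j=1}^m\omega_j|\ip{b_j}x|$ with $\Omega>0$, unit vectors $b_j$ and a probability vector $(\omega_j)$. Averaging over the sphere gives $\Omega\theta_k\le1+\delta$. Hence \eqref{eq:A} holds with $\HH=\R$, $r=1$ and $d_j=1$. Condition \eqref{eq:B} holds with $K=1$, because $b^*Bb\le\min(1,\Tr B)$ for every unit vector $b$. Apply Proposition~\ref{prop:main} with $J=\{1,\dots,m\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:prop}
We may assume that $k$ is large. We construct random isometries with a Gaussian corner whose covariance we are free to perturb.

\subsubsection*{The random isometries}
Put $p:=\lfloor k/10\rfloor$. We distinguish Case~I, in which $r<6p$ and $q:=r$, from Case~II, in which $r\ge6p$ and $q:=p$. Identify $\HH^{p\times q}$ with $\R^N$, where $N:=\kappa pq\asymp kr$. Let $D:=\kappa k$, and let $0<\tau\le1/6$ be a small absolute constant, fixed in the Appendix. For $x,h\in\HH^{p\times q}$ define
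\[
G:=\frac\tau{\sqrt D}\begin{pmatrix}x\\h\end{pmatrix}\quad\text{in Case I},\qquad
G:=\frac\tau{\sqrt D}\begin{pmatrix}x&0\\0&h\end{pmatrix}\quad\text{in Case II}.
\]
When $\|G\|\le1/2$, we complete $G$ to a $k\times r$ isometry by the Halmos dilation \cite{Hal}:
\[
X_0:=\begin{pmatrix}G\\(I-G^*G)^{1/2}\\0\end{pmatrix}\ \text{in Case I},\qquad
X_0:=\begin{pmatrix}G&(I-GG^*)^{1/2}&0\\(I-G^*G)^{1/2}&-G^*&0\\0&0&I_{r-4p}\\0&0&0\end{pmatrix}\ \text{in Case II}.
\]
Set $X:=\diag(I_{2p},W_1)\,X_0\,\diag(I_{2p},W_2)$ with independent Haar unitaries $W_1,W_2$. The last factor is omitted in Case~I. When $\|G\|>1/2$, let $X$ be any fixed isometry.

Let $b\in\HH^k$ and $d\in\HH^r$ be unit vectors. Write $b=(b',b'')$, where $b'=(b^1,b^2)\in\HH^p\oplus\HH^p$. In Case~II, split $d$ in the same way. In Case~I, put $d'=d^1=d^2=d$. Let
\[
\alpha_1^2:=\frac{|b''|^2}{\kappa(k-2p)},\qquad
\alpha_2^2:=\frac{|d''|^2}{\kappa(r-2p)}\ \text{ in Case II},\qquad\alpha_2:=0\ \text{ in Case I}.
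\]
Given $G$ with $\|G\|\le1/2$, the variable $Z:=\sqrt D\,\re b^*Xd$ has mean $t$ and variance $s$, where
\begin{equation}\label{eq:ts}
\begin{split}
t&:=\tau\ip{b^1(d^1)^*}x+\tau\ip{b^2(d^2)^*}h,\\
s&:=D\alpha_1^2(|d'|^2-|Gd'|^2)+D\alpha_2^2(|b'|^2-|G^*b'|^2)+\kappa D\alpha_1^2\alpha_2^2(r-4p+\|G\|_F^2).
\end{split}
\end{equation}
We regard $t$ and $s$ as polynomials defined for all $(x,h)$. Let $\bar s:=\E s$ and $\sigma^2:=\E(t^2+s)$, computed for $(x,h)\sim N(0,I_{2N})$. Under this law $\E G^*G\preceq I/4$ and $\E GG^*\preceq I/4$. Also $r-4p\ge(r-2p)/2$ in Case~II. It follows that
\begin{equation}\label{eq:sbar}
|b''|^2/2\le\bar s\le\sigma^2\le C.
\end{equation}

Suppose that $b,d$ are independent and uniform on their spheres. Then $\E_{b,d}Z^2=1$ for every isometry $X$. Thus the polynomial $\E_{b,d}(t^2+s)$ equals $1$ near the origin, and hence everywhere. In particular,
\begin{equation}\label{eq:sigma}
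\E_{b,d}\,\sigma^2=1.
\end{equation}
Call $(b,d)$ \emph{regular} if $|b''|\ge1/2$ and $|b^1|,|b^2|,|d^1|,|d^2|\ge1/4$. By concentration on the sphere, a uniform pair is regular with probability at least $1-Ce^{-ck}$. For a regular pair we have $\sigma\asymp1$, and we define
\[
u:=\frac\tau\sigma\,b^1(d^1)^*\in\R^N,\qquad v:=\frac\tau\sigma\,b^2(d^2)^*\in\R^N,\qquad y:=(u,v)\in\R^{2N}.
\]
Then $t=\sigma(\ip ux+\ip vh)$ and $\bar s=\sigma^2(1-|y|^2)$. Moreover, $|y|\le1/2$ and $|u|,|v|\ge c_1$ for an absolute constant $c_1>0$.

\subsubsection*{The admissible perturbations}
On the symmetric operators on $\R^N$, let $\cP_1$ be the average over conjugation by the maps $x\mapsto Wx$ with $W$ unitary. It is the orthogonal projection onto the space of maps $x\mapsto xB$ with $B=B^*$. In Case~II, define $\cP_2$ in the same way from the maps $x\mapsto xW$. Its range consists of the maps $x\mapsto Bx$ with $B=B^*$. In Case~I, put $\cP_2:=0$.

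These two projections commute, preserve positivity, and contract the operator norm. Let $\cV$ be the sum of their ranges. The orthogonal projections onto $\cV^\perp$ and $\cV$ are
\[
\cQ:=(I-\cP_1)(I-\cP_2),\qquad\cP:=I-\cQ=\cP_1+\cP_2-\cP_1\cP_2,
\]
and $\|\cQ M\|\le4\|M\|$. Since $u$ is a rank-one element of $\HH^{p\times q}$, we have $\|\cP_1(uu^\top)\|_F^2=\E\ip u{Wu}^2=|u|^4/(\kappa p)$. The same computation applies to $\cP_2$ in Case~II, and to $v$. Therefore
\begin{equation}\label{eq:Psmall}
\|\cP(uu^\top)\|_F^2\le C/k,\qquad\|\cP(vv^\top)\|_F^2\le C/k.
\end{equation}
For $u,x\in\R^N$ with $|u|<1$, put
\[
\phi(u,x):=g_{1-|u|^2}(\ip ux).
\]

We need two lemmas. The first says that covariance perturbations orthogonal to $\cV$ affect $\E|Z|$ as they would in a Gaussian model. It is proved in the Appendix.

\begin{lemma}\label{lem:model}
Let $(b,d)$ be regular.
\begin{enumerate}[label=\textup{(\alph*)}]
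\item Let $(x,h)\sim N(0,I+M)$, where $M$ is symmetric, $\|M\|\le1/2$, and both diagonal $N\times N$ blocks of $M$ lie in $\cV^\perp$. Then
\[
\E|Z|/\sigma\le\sqrt{2/\pi}\,\sqrt{1+y^\top My}+C/k.
\]
\item Let $x\sim N(0,I_N)$ and, given $x$, let $h\sim N(0,I+M(x))$. Here $M(x)\in\cV^\perp$ is measurable and $\|M(x)\|\le1/2$. Then
\[
\E|Z|/\sigma\le\sqrt{2/\pi}+\E\bigl[\phi(u,x)\,v^\top M(x)v\bigr]+C\E\bigl(v^\top M(x)v\bigr)^2+C/k.
\]
\end{enumerate}
\end{lemma}

The second lemma says that if no such perturbation helps, then the weights are spread over many indices. It is proved in Section~\ref{sec:flat}.

\begin{lemma}\label{lem:flat}
Let $w_j\ge0$ with $\sum_jw_j\le2$, and let $y_j=(u_j,v_j)\in\R^N\oplus\R^N$ with $|y_j|\le1/2$. Suppose that, for some $\eps>0$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\cP(u_ju_j^\top)\|_F^2\le\eps$ and $\|\cP(v_jv_j^\top)\|_F^2\le\eps$ for all $j$;
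\item $\sum_jw_j(y_j^\top My_j)^2\le\eps\|M\|^2$ for every symmetric $M$ with diagonal blocks in $\cV^\perp$;
\item $\E\bigl\|\cQ\sum_jw_j\phi(u_j,x)v_jv_j^\top\bigr\|_*\le\eps$ for $x\sim N(0,I_N)$.
\end{enumerate}
Then for every $\eta\in[1/N,1/2]$ there are subspaces $E,F\subset\R^N$ of codimension at most $2\eta N$ such that
\[
\sum_jw_j^2\,|P_Ev_j|^4\,|P_Fu_j|^8\le C_\eta\,\eps^2/N.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply one Haar unitary to all the $b_j$ and an independent one to all the $d_j$. This preserves the hypotheses. A subscript $j$ marks the quantities attached to the pair $(b_j,d_j)$. By \eqref{eq:sigma} and Markov's inequality, $\sum_j\omega_j\sigma_j\le1+1/k$ with probability at least $1/(k+1)$. The irregular pairs have total weight above $k^{-2}$ with probability at most $Ck^2e^{-ck}$. We fix unitaries for which the first event occurs and the second does not.

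Discard the irregular pairs and put $w_j:=\omega_j\sigma_j$. Since $|Z_j|\le\sqrt D$, condition \eqref{eq:A} implies that, for every law of $(x,h)$,
\begin{equation}\label{eq:nogain}
\sum_jw_j\Bigl(\frac{\E|Z_j|}{\sigma_j}-\sqrt{\frac2\pi}\Bigr)\ge-C\eps.
\end{equation}
Apply \eqref{eq:nogain} and Lemma~\ref{lem:model}(a) to both $M$ and $-M$, and use $\sqrt{1+z}\le1+z/2-z^2/16$ for $|z|\le1/2$. After rescaling $M$, we obtain
\begin{equation}\label{eq:H1}
\sum_jw_j(y_j^\top My_j)^2\le C\eps\|M\|^2,\qquad\Bigl|\sum_jw_j\,y_j^\top My_j\Bigr|\le C\eps\|M\|
\end{equation}
for every symmetric $M$ with diagonal blocks in $\cV^\perp$.

Next let $R_0(x):=\sum_jw_j\phi(u_j,x)v_jv_j^\top$, and apply Lemma~\ref{lem:model}(b) with $M(x):=-\frac18\cQ\bigl(\sgn\cQ R_0(x)\bigr)$. Here $\sgn$ acts on the eigenvalues. The linear terms sum to $-\frac18\E\|\cQ R_0(x)\|_*$. The quadratic terms sum to at most $C\eps$, by \eqref{eq:H1} applied to $\diag(0,M(x))$ for each $x$. Hence \eqref{eq:nogain} gives $\E\|\cQ R_0(x)\|_*\le C\eps$. Together with \eqref{eq:Psmall}, this verifies the hypotheses of Lemma~\ref{lem:flat} with $C\eps$ in place of $\eps$.

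It remains to check that the subspaces in that lemma retain most of the mass. Let $P$ be an orthogonal projection of $\R^N$ of rank at most $2\eta N$. Then $P\preceq\cQ P+\cP_1P+\cP_2P$. The operator $\cP_1P$ has the form $x\mapsto xB$ with $0\preceq B\preceq I$. Comparing traces gives $\Tr B\le2\eta q\le2\eta r$. In Case~II, the same bounds hold for the matrix representing $\cP_2P$. We estimate the contribution of $\cQ P$ by \eqref{eq:H1} and the other two contributions by \eqref{eq:B}. This gives
\begin{equation}\label{eq:H3}
\sum_jw_j\bigl(|Pu_j|^2+|Pv_j|^2\bigr)\le C\bigl(\eps+K\sqrt\eta\bigr).
\end{equation}

The regular indices in $J$ have $w$-weight at least $c/K$. Choose $\eta$ small in terms of $K$, and then choose the upper bound on $\eps$ small in terms of $K$ and $\eta$. Take $E,F$ from Lemma~\ref{lem:flat}. By \eqref{eq:H3} for $P_{E^\perp}$ and $P_{F^\perp}$, there is a set $J'\subset J$ of $w$-weight at least $c/(2K)$ on which $|P_Ev_j|\ge c_1/2$ and $|P_Fu_j|\ge c_1/2$. The Cauchy--Schwarz inequality now yields
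\[
\frac{c}{K^2|J|}\le\sum_{j\in J'}w_j^2\le\frac{C_K\,\eps^2}N.
\]
Since $N\asymp kr$, the proposition follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flat}}\label{sec:flat}
We use the noncommutative little Grothendieck inequality of Pisier and Haagerup.

\begin{lemma}[\cite{Pis,Haa}]\label{lem:GT}
For every bounded linear map $\Lambda$ from a $C^*$-algebra to a Hilbert space, there are states $f_1,f_2$ such that $|\Lambda a|^2\le\|\Lambda\|^2\bigl(f_1(a^*a)+f_2(aa^*)\bigr)$ for all $a$.
\end{lemma}

If $\Lambda$ is defined only on the real symmetric matrices, we apply this to the complexification of $M\mapsto\Lambda((M+M^\top)/2)$. Taking real parts of the density matrices, we obtain a real matrix $\varrho\succeq0$ of trace one such that
\begin{equation}\label{eq:GT}
|\Lambda M|^2\le8\|\Lambda\|^2\Tr(\varrho M^2)\qquad\text{for all real symmetric }M.
\end{equation}

We also use the fourth-moment case of the noncommutative Khintchine inequality \cite{LP}, which we will iterate as in \cite{HP}. For real matrices $B_a$ and independent variables $\gamma_a\sim N(0,1)$, it reads
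\begin{equation}\label{eq:NCK}
\E\Bigl\|\sum_a\gamma_aB_a\Bigr\|_4^4\le\Tr\Bigl(\sum_aB_aB_a^\top\Bigr)^2+2\Tr\Bigl(\sum_aB_a^\top B_a\Bigr)^2.
\end{equation}
This follows from Wick's formula and $\Tr(B_aB_b^\top B_aB_b^\top)\le\|B_aB_b^\top\|_F^2$. The two traces on the right are the values of $\|\cdot\|_4^4$ at the block row and the block column formed by the $B_a$.

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Constants in this proof may depend on $\eta$.

\emph{Step 1: the subspace $F$.} For a symmetric $2N\times2N$ matrix $M$, let $M^\circ$ be obtained by applying $\cQ$ to both diagonal blocks. Then $\|M^\circ\|\le5\|M\|$. By (ii), the map $\Lambda M:=(\sqrt{w_j}\,y_j^\top M^\circ y_j)_j$ satisfies $\|\Lambda\|^2\le25\eps$. Take $\varrho$ from \eqref{eq:GT} and let $\varrho_1,\varrho_2$ be its diagonal blocks, so that $\varrho\preceq2\diag(\varrho_1,\varrho_2)$.

The matrix $\varrho_1+\varrho_2+\sum_jw_ju_ju_j^\top$ has trace at most $2$. Let $F$ be spanned by its eigenvectors with eigenvalue at most $2/(\eta N)$. Then $F$ has codimension at most $\eta N$, and
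\begin{equation}\label{eq:flat}
\sum_jw_j(y_j^\top M^\circ y_j)^2\le\frac{C\eps}N\|M\|_F^2\qquad\text{for $M$ supported on }F\oplus F.
\end{equation}
Put $\tu_j:=P_Fu_j$, so that $\sum_jw_j\tu_j\tu_j^\top\preceq(C/N)I$. Taking $M$ off-diagonal in \eqref{eq:flat} gives
\begin{equation}\label{eq:mixed}
\sum_jw_j\ip{P_Ev_j}{B\tu_j}^2\le\frac{C\eps}N\|B\|_F^2\qquad\text{for all }E\subset F\text{ and }B\in\R^{N\times N}.
\end{equation}
With $B_j:=\cP(u_ju_j^\top)$ we have $\ip{\tu_i}{\tu_j}^2=u_j^\top\cQ(\tu_i\tu_i^\top)u_j+\tu_i^\top B_j\tu_i$. The first term is controlled by \eqref{eq:flat} with $M=\diag(\tu_i\tu_i^\top,0)$. For the second, (i) gives $\sum_iw_i|B_j\tu_i|^2\le C\eps/N$. Hence
\begin{equation}\label{eq:four}
\sum_{i,j}w_iw_j\ip{\tu_i}{\tu_j}^4\le C\eps/N.
\end{equation}

\emph{Step 2: removal of the low degrees.} Let $x,x'\sim N(0,I_N)$ be independent. For $0\preceq T\preceq I$, Gaussian convolution gives
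\[
\E_{x'}\phi\bigl(u,Tx+(I-T^2)^{1/2}x'\bigr)=\phi(Tu,x).
\]
By Jensen's inequality, (iii) remains true when every $u_j$ is replaced by $Tu_j$. Define
\[
\psi(u,x):=\phi(u,x)-2\phi(u/\sqrt2,x)+\phi(0,x),\qquad R(x):=\sum_jw_j\psi(\tu_j,x)v_jv_j^\top.
\]
The choices $T=P_F$, $P_F/\sqrt2$ and $0$ give $\E\|\cQ R\|_*\le4\eps$.

The expectation $\E\phi(u,x)\phi(u',x)$ is the value at the origin of a bivariate normal density, namely $(2\pi)^{-1}(1-\ip u{u'}^2)^{-1/2}$. Expanding this in a power series gives, for $|u|,|u'|\le1/2$,
\begin{equation}\label{eq:cov}
0\le\E\psi(u,x)\psi(u',x)=\frac1{2\pi}\sum_{l\ge2}\binom{2l}l4^{-l}(1-2^{1-l})^2\ip u{u'}^{2l}\le\ip u{u'}^4.
\end{equation}
By (i), \eqref{eq:four} and \eqref{eq:cov}, we have $\E\|\cP R\|_F^2\le C\eps^2/N$. Since $\|\cP R\|_*\le\sqrt N\|\cP R\|_F$, we conclude that
\begin{equation}\label{eq:Rnuc}
\E\|R\|_*\le C\eps.
\end{equation}

\emph{Step 3: an inequality for every subspace $E\subset F$.} Put $\tv_j:=P_Ev_j$, $R_E:=P_ERP_E$, and
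\[
z=z(E):=\sum_{i,j}w_iw_j\ip{\tv_i}{\tv_j}^2\ip{\tu_i}{\tu_j}^4,\qquad
T_l:=\sum_jw_j\bigl(\tv_j\otimes\tu_j^{\otimes l}\bigr)\bigl(\tv_j\otimes\tu_j^{\otimes(4-l)}\bigr)^\top
\]
for $0\le l\le4$. Then $\|T_l\|_F^2=z$ and $T_4=T_0^\top$. For $l\ge1$, \eqref{eq:mixed} and $(\tu_j\tu_j^\top)^{\otimes(l-1)}\preceq I$ imply
\[
\sum_jw_j(\tv_j\tv_j^\top)\otimes(\tu_j\tu_j^\top)^{\otimes l}\preceq\frac{C\eps}NI.
\]
By the Cauchy--Schwarz inequality, $\|T_l\|\le C\eps/N$ for $l=1,2,3$.

Write $x=(x_1+x_2+x_3+x_4)/2$ with independent $x_l\sim N(0,I_N)$, and let
\[
Y:=\sum_jw_j\Bigl(\prod_{l=1}^4\ip{\tu_j}{x_l}\Bigr)\tv_j\tv_j^\top.
\]
Apply \eqref{eq:NCK} to $x_4,x_3,x_2,x_1$ in turn. Each application moves one tensor factor $\tu_j$ to the row index or to the column index. Therefore
\[
\E\|Y\|_4^4\le C\max_l\|T_l\|_4^4\le Cz\bigl(\|T_0\|^2+\eps^2/N^2\bigr).
\]
Since $\E\phi(u,x+au')=g_1(a\ip u{u'})$ for $a\in\R$, four Gaussian integrations by parts give
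\[
\E\Bigl[\psi(u,x)\prod_{l=1}^4\ip{u'}{x_l}\Bigr]=\frac3{32\sqrt{2\pi}}\ip u{u'}^4.
\]
Thus $\E\ip{R_E}Y=cz$. Also $\E\|R_E\|_F^2\le z$ by \eqref{eq:cov}. Von Neumann's trace inequality and H\"older's inequality with exponents $2,4,4$ yield
\[
cz\le(\E\|R_E\|_*)^{1/2}\,(\E\|R_E\|_F^2)^{1/4}\,(\E\|Y\|_4^4)^{1/4}.
\]
Using \eqref{eq:Rnuc}, we arrive at
\begin{equation}\label{eq:key}
z^2\le C\eps^2\bigl(\|T_0\|^2+\eps^2/N^2\bigr).
\end{equation}

\emph{Step 4: the subspace $E$.} By \eqref{eq:key}, there is a constant $C_2$ such that $z(E)>C_2\eps^2/N$ implies $\|T_0\|^2\ge cz(E)^2/\eps^2$. In that case, let $E'$ be the orthogonal complement in $E$ of a top left singular vector of $T_0$. The number $z(E')$ is the squared norm of the tensor $\sum_jw_j\tv_j^{\otimes2}\otimes\tu_j^{\otimes4}$ after its first two factors are projected onto $E'$. Hence
\[
z(E')\le\|P_{E'}T_0\|_F^2=z(E)-\|T_0\|^2,\qquad\text{so that}\qquad\frac1{z(E')}\ge\frac1{z(E)}+\frac c{\eps^2},
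\]
where $1/0:=\infty$. Start from $E=F$ and repeat this step until $z(E)\le C_2\eps^2/N$ or until $\lfloor\eta N\rfloor$ steps have been made. In either case $z(E)\le C\eps^2/N$, and $E$ has codimension at most $2\eta N$. All terms in the definition of $z(E)$ are nonnegative, so keeping those with $i=j$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}\textup{(ii)}: The Operator-Norm Lower Bound}\label{sec:op}

Let $\xi$ be standard Gaussian in $\HH$, and let $s_0$ be the median of $|\xi|^2$. Then $s_0\approx0.455$ for $\HH=\R$ and $s_0=\ln2$ for $\HH=\C$. Define
\[
\chi(s):=\E\bigl||\xi|^2-s\bigr|,\qquad\mu_\infty:=\chi(s_0)=\min_s\chi(s)>0.
\]
Conditioning on $\xi_1,\dots,\xi_r$ in \eqref{eq:bop} shows that $\mu_r\ge\mu_\infty$.

Let $\ell_0,\ell_1,\dots$ be the orthonormal polynomials for the law of $|\xi|^2$. Thus $\ell_l(s)$ is a multiple of the Laguerre polynomial $L_l^{(\kappa/2-1)}(\kappa s/2)$, and $\ell_l(|\xi|^2)$ lies in the Wiener chaos of order $2l$. In particular, if $\xi$ and $\xi'$ are unit-variance $\HH$-linear forms in a standard Gaussian vector, with correlation $\rho$, then
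\begin{equation}\label{eq:mehler}
\E\bigl[\ell_l(|\xi'|^2)\mid\xi\bigr]=|\rho|^{2l}\ell_l(|\xi|^2).
\end{equation}

\begin{lemma}\label{lem:lag}
The number $\nu_l:=\E\bigl[\sgn(|\xi|^2-s_0)\,\ell_l(|\xi|^2)\bigr]$ is nonzero for $l=1$ and $l=3$.
\end{lemma}

\begin{proof}
Put $a:=\kappa/2\le1$. Rodrigues' formula gives $\int_0^sL_l^{(a-1)}(t)t^{a-1}e^{-t}\,dt=l^{-1}s^ae^{-s}L_{l-1}^{(a)}(s)$. Hence $\nu_l$ is a nonzero multiple of $L_{l-1}^{(a)}(as_0)$. We have $L_0^{(a)}=1$, and the zeros $a+2\pm\sqrt{a+2}$ of $L_2^{(a)}$ both exceed $a>as_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(ii)}]
We keep $S$, $\omega_j$, $a_j$ and $J$ from Section~\ref{sec:red}. Write $\beta_\A^{\op}=(1+\delta)\beta_0^{\op}$, where $\delta\ge0$ by \cite[Theorem~1.1]{SX}, and put $\eps:=\delta+1/r$. We must show that $\eps\ge c\,nr/m$. By \eqref{eq:dim}, we may assume that $\eps$ is below any given absolute constant. In particular, $r\ge2$.

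\emph{Step 1: the spectrum of $S$.} Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $S$. By \eqref{eq:bop} and \eqref{eq:f}, we have $L_\A^{\op}\le\mu_r/n$. Testing on a spectral projection of $S$ gives $U_\A^{\op}\ge\lambda_1+\dots+\lambda_r\ge r/n$. Hence
\begin{equation}\label{eq:Lop}
L_\A^{\op}\ge(1-\delta)\mu_\infty/n,\qquad\lambda_1+\dots+\lambda_r\le(1+\delta)r/n.
\end{equation}
Lemma~\ref{lem:top} with $H=\diag(1,-1,0,\dots,0)$ gives $\omega(J)\ge c$.

Since $\Tr S=1$ and $r\le n/2$, the second inequality in \eqref{eq:Lop} implies $(1-\delta)/n\le\lambda_r\le2/n$. The eigenvalues exceeding $2/n$ therefore sum to at most $2\sum_{i\le r}(\lambda_i-(1-\delta)/n)\le2\delta$. Let $E$ be spanned by the eigenvectors of the remaining eigenvalues, and put $\Pi_j:=P_Ea_ja_j^*P_E$. Then
\begin{equation}\label{eq:massE}
\sum_j\omega_j(1-\|\Pi_j\|_F^2)\le4\delta.
\end{equation}

\emph{Step 2: three kernels.} Let $N:=\eta nr$, where the absolute constant $\eta\in(0,1)$ is chosen at the end. No constant below depends on $\eta$. On the Hermitian matrices supported on $E$, define the operators $\mathcal TM:=\sum_j\omega_j\ip{\Pi_j}M\Pi_j$ and $\mathcal R:=(I+N\mathcal T)^{-1}$. Put
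\[
K_{ij}:=|a_i^*a_j|^2,\qquad\tilde K_{ij}:=\ip{\Pi_i}{\Pi_j},\qquad K'_{ij}:=\ip{\Pi_i}{\mathcal R\Pi_j},\qquad
z_l:=N\sum_{i,j}\omega_i\omega_jK'_{ij}K_{ij}^l.
\]
We have $0\preceq K'\preceq\tilde K\preceq K$, where the last inequality follows from the Schur product theorem. We claim that
\begin{equation}\label{eq:zclaim}
z_1\le C(\eps+\eta),\qquad z_3\le C\eps.
\end{equation}

\emph{Step 3: proof of \eqref{eq:zclaim}.} Fix $l\in\{1,3\}$ and $\theta\in\R$. Let $x,h,\gamma_1,\dots,\gamma_{r-1}$ be independent standard Gaussian vectors in $\HH^n$, and put
\[
y:=\frac{x+h}{\sqrt2},\qquad M:=\theta N\sum_j\omega_j\ell_l(|a_j^*x|^2)\,\mathcal R\Pi_j,\qquad B:=s_0I+M.
\]
By \eqref{eq:mehler},
\begin{align}
\E\Bigl[\sum_j\omega_j(a_j^*Ma_j)^2+\frac{\|M\|_F^2}N\Bigr]&=\frac1N\E\ip M{\mathcal R^{-1}M}=\theta^2z_l,\label{eq:quad}\\
\E\sum_j\omega_j\sgn(|a_j^*y|^2-s_0)\,a_j^*Ma_j&=2^{-l}\nu_l\theta z_l.\label{eq:lin}
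\end{align}
In the manner of Maurey's empirical method, we replace $B$ by an unbiased estimate of low rank and test $\Phi_\A$ on
\[
H:=yy^*-\frac1{2(r-1)}\sum_{i=1}^{r-1}(B\gamma_i\gamma_i^*+\gamma_i\gamma_i^*B).
\]
Each summand has at most one positive and one negative eigenvalue, so $H\in\mathcal D_r$.

Write $a_j^*Ha_j=\zeta_j-\Delta_j$ with $\zeta_j:=|a_j^*y|^2-s_0$. Given $x$, the variable $\Delta_j$ is independent of $\zeta_j$. It has conditional mean $a_j^*Ma_j$ and conditional variance at most $C(1+|Ma_j|^2)/r$. Since $M$ is supported on $E$, we have $\sum_j\omega_j|Ma_j|^2=\Tr(M^2S)\le2\|M\|_F^2/n$. Thus \eqref{eq:quad} gives
\[
\sum_j\omega_j\E\Delta_j^2\le C(\theta^2z_l+1/r).
\]
Given $x$, the density of $a_j^*y$ is bounded by an absolute constant. Hence $\mathbb P(|\zeta_j|\le t\mid x)\le Ct$ for all $t\geq 0$. We combine these facts and \eqref{eq:lin} with the inequality $|\zeta-\Delta|\le|\zeta|-\Delta\sgn\zeta+2|\Delta|\mathbf 1_{\{|\zeta|\le|\Delta|\}}$ to obtain
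\begin{equation}\label{eq:up}
\E\|\Phi_\A(H)\|_1\le\mu_\infty-2^{-l}\nu_l\theta z_l+C\theta^2z_l+C/r.
\end{equation}

For a bound in the other direction, we use $\|H\|\ge y^*Hy/|y|^2$ and \eqref{eq:Lop}. They give
\begin{equation}\label{eq:down}
\E\|\Phi_\A(H)\|_1\ge\mu_\infty\Bigl(1-\delta-\frac1n-e_l\Bigr),\qquad e_l:=\frac1n\Bigl|\E\frac{y^*My}{|y|^2}\Bigr|.
\end{equation}
By \eqref{eq:quad}, $e_1\le|\theta|\sqrt{Nz_1}/n\le\theta^2z_1+\eta$. For $l=3$, write
\[
\frac{yy^*}{|y|^2}=\frac{yy^*}n\Bigl(2-\frac{|y|^2}n\Bigr)+\frac{yy^*}{|y|^2}\Bigl(1-\frac{|y|^2}n\Bigr)^2.
\]
The first term is a polynomial of degree four, so it is orthogonal to $M$, whose entries lie in the sixth chaos. The Frobenius norm of the second term has $L^2$ norm at most $C/n$. Hence $e_3\le C|\theta|\sqrt{Nz_3}/n^2\le\theta^2z_3+C/n^2$. Now let $\theta$ have the sign of $\nu_l$, with $|\theta|$ a sufficiently small absolute constant. Comparing \eqref{eq:up} with \eqref{eq:down} proves \eqref{eq:zclaim}.

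\emph{Step 4: conclusion.} Since $I-\mathcal R=N\mathcal R\mathcal T$ and $\tilde K\preceq K$,
\[
\sum_j\omega_j(\tilde K_{jj}-K'_{jj})=N\Tr(\mathcal T\mathcal R\mathcal T)=N\sum_{i,j}\omega_i\omega_jK'_{ij}\tilde K_{ij}\le z_1.
\]
With \eqref{eq:massE} and \eqref{eq:zclaim}, this gives $\sum_j\omega_j(1-K'_{jj})\le C(\eps+\eta)$. If $\eta$ and $\eps$ are small enough, then $K'_{jj}\ge1/2$ on a subset of $J$ of weight at least $c$. By the Schur product theorem, the entrywise cube of $K$ dominates that of $K'$ in the positive semidefinite order. Therefore
\[
C\eps\ge z_3\ge N\sum_{i,j}\omega_i\omega_j(K'_{ij})^4\ge N\sum_{j\in J}\omega_j^2(K'_{jj})^4\ge\frac{c\,\eta\,nr}m.\qedhere
\]
\end{proof}

\section{Sharpness for the Operator Norm: Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

We quote two estimates of Sun and Xu. Part (a) is \cite[Lemma~3.1]{SX}, applied to the unit ball of the nuclear norm with rank parameter $1$ and deviation parameter $n$. Part (b) is contained in \cite[Lemma~3.2]{SX}.

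\begin{lemma}[\cite{SX}]\label{lem:SX}
Let $a,a_1,\dots,a_m$ be independent standard Gaussian vectors in $\HH^n$, where $m\ge n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item With probability at least $1-e^{-n}$, every Hermitian $H$ satisfies
\[
\Bigl|\frac1m\sum_{i=1}^m|a_i^*Ha_i|-\E|a^*Ha|\Bigr|\le C\sqrt{\frac nm}\,\|H\|_*.
\]
\item If $(\HH,r)\ne(\R,1)$, then $\mu_r\|H\|\le\E|a^*Ha|\le r\|H\|$ for all $H\in\mathcal D_r$.
\end{enumerate}
\end{lemma}

The improvement over \eqref{eq:SXupper} comes from the fact that near-minimizers in (b) have small nuclear norm.

\begin{lemma}\label{lem:stab}
Let $(\HH,r)\ne(\R,1)$. Let $H\in\mathcal D_r$ satisfy $\|H\|=1$, and put $\Delta:=\E|a^*Ha|-\mu_r\ge0$. Then $\|H\|_*\le C(1+\sqrt{r\Delta}+\sqrt r\,\Delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $\alpha:=\sqrt{n/m}$ and work on the event in Lemma~\ref{lem:SX}(a). Let $H\in\mathcal D_r$ with $\|H\|=1$. Since $\|H\|_*\le2r$, we have $\|\Phi_\A(H)\|_1/m\le r(1+C\alpha)$. By Lemma~\ref{lem:stab},
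\[
\frac1m\|\Phi_\A(H)\|_1\ge\mu_r+\Delta-C\alpha\bigl(1+\sqrt{r\Delta}+\sqrt r\,\Delta\bigr).
\]
If $m/(nr)$ is large enough, then $C\alpha\sqrt r\le1/2$. Minimizing over $\Delta\ge0$ then bounds the right-hand side below by $\mu_r-C(\alpha+r\alpha^2)$. Since $\mu_r\ge\mu_\infty>0$ and $r\alpha^2=nr/m$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
The function $\chi$ is convex and $1$-Lipschitz. It is smooth near its minimizer $s_0$, with $\chi''(s_0)>0$. Let $\varphi(t):=\sqrt{1+t^2}-1$, which is convex and satisfies $\varphi(t)\asymp\min(t,t^2)$ for $t\geq0$. Then
\[
c\,\varphi(|s-s_0|)\le\chi(s)-\mu_\infty\le C(s-s_0)^2\qquad(s\in\R).
\]
Taking $t=s_0/r$ in \eqref{eq:bop} gives $\mu_r\le\mu_\infty+C/r$.

After a change of sign, $H=yy^*-R$ with $|y|=1$ and $Ry=0$. The variables $a^*y$ and $a^*Ra$ are independent. The $L^1$ and $L^2$ norms of Gaussian polynomials of degree two are equivalent, and $\operatorname{Var}(a^*Ra)\ge\|R\|_F^2$. Hence $\E|a^*Ra-s_0|\ge c\|R\|_F$. By Jensen's inequality,
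\[
\Delta+C/r\ge\E\chi(a^*Ra)-\mu_\infty\ge c\,\varphi(c\|R\|_F).
\]
Thus $\|R\|_F\le C(r^{-1/2}+\sqrt\Delta+\Delta)$. The lemma follows from $\|H\|_*\le1+\sqrt{2r}\,\|R\|_F$.
\end{proof}

\section{Appendix}

\subsection{Two Gaussian formulas}
For $s\ge0$ and $\gamma\sim N(0,1)$, let $\Psi(t,s):=\E|t+\sqrt s\,\gamma|$. Then $\partial_s\Psi(t,s)=g_s(t)$. For $s_1\ge1/8$, $s\ge0$ and $t\in\R$,
\begin{equation}\label{eq:taylor}
\bigl|\Psi(t,s)-\Psi(t,s_1)-g_{s_1}(t)(s-s_1)\bigr|\le C(s-s_1)^2.
\end{equation}
For $s\ge s_1/2$ this is Taylor's theorem. For $s<s_1/2$, the left-hand side is at most $2\sqrt{s_1}\le Cs_1^2$.

Now let $\gamma\sim N(0,\Sigma)$ be a real Gaussian vector and $B$ a symmetric matrix. Let $F$ be bounded with two bounded continuous derivatives. Integration by parts gives
\begin{equation}\label{eq:ibp}
\E\Bigl[F(\ip y\gamma)\bigl(\ip e\gamma+\gamma^\top B\gamma-\Tr B\Sigma\bigr)\Bigr]
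=(e^\top\Sigma y)\E F'(\ip y\gamma)+(y^\top\Sigma B\Sigma y)\E F''(\ip y\gamma).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:model}}
In both (a) and (b), each of $x$ and $h$ is a mixture of centered Gaussian vectors with covariance at most $2I$. The usual net argument gives $\mathbb P(\|x\|>C\sqrt k+a)\le2e^{-ca^2}$ for $a\ge0$, and likewise for $h$. We fix $\tau$ so small that $\mathbb P(\|G\|>1/2)\le Ce^{-k}$. We also have $\E\|G\|^4\le C$.

\emph{Step 1: averaging over $W_1$ and $W_2$.} Fix $G$ with $\|G\|\le1/2$, and write $X_0=\left(\begin{smallmatrix}G&X_{12}\\X_{21}&X_{22}\end{smallmatrix}\right)$. In Case~I the second block column is absent, as are all terms below that involve $\gamma_2$.

The variable $Z$ is affine in each of the independent spherical vectors $W_1^*b''$ and $W_2d''$. Replace these vectors by $\tilde\alpha_1\gamma_1$ and $\tilde\alpha_2\gamma_2$. Here the $\gamma_i$ have independent $N(0,1)$ real coordinates, $\tilde\alpha_1:=|b''|/\E|\gamma_1|$, and $\tilde\alpha_2:=|d''|/\E|\gamma_2|$. This amounts to multiplying the two vectors by independent factors of mean one. By Jensen's inequality, it can only increase $\E|Z|$. Note that $\alpha_i\le\tilde\alpha_i\le(1+C/k)\alpha_i\le Ck^{-1/2}$.

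Given $\gamma_2$, the new variable is normal with mean $t+\ip{y_0}{\gamma_2}$, where $y_0:=\sqrt D\,\tilde\alpha_2X_{12}^*b'$. Its variance is
\[
V:=D\tilde\alpha_1^2\,|X_{21}d'+\tilde\alpha_2X_{22}\gamma_2|^2=V_0+\ip e{\gamma_2}+\gamma_2^\top B\gamma_2-\Tr B.
\]
Here $V_0:=\E V$, $e:=2D\tilde\alpha_1^2\tilde\alpha_2X_{22}^*X_{21}d'$, and $B$ is a real symmetric matrix of size at most $2k$ with $\|B\|\le C/k$. We have $|y_0|\le C$ and $\operatorname{Var}V=|e|^2+2\|B\|_F^2\le C/k$. As in \eqref{eq:sbar}, $V_0\ge1/8$ and $s\ge1/8$. Moreover, $V_0+|y_0|^2=s+O(1/k)$. Thus \eqref{eq:taylor} and \eqref{eq:ibp} give
\begin{equation}\label{eq:cond}
\E\bigl[|Z|\mid G\bigr]\le\E\Psi(t+\ip{y_0}{\gamma_2},V)\le\Psi(t,s)+C/k+C|\ip e{y_0}|.
\end{equation}

The last term is present only in Case~II. There $X_{22}^*X_{21}=-X_{12}^*G$ and $X_{12}X_{12}^*=I-GG^*$, so
\[
|\ip e{y_0}|\le Ck^{-1/2}\,\bigl|(b')^*(I-GG^*)Gd'\bigr|.
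\]
Since $G$ is block diagonal, $(b')^*(I-GG^*)Gd'$ is the sum of an odd polynomial in $x$ and an odd polynomial in $h$. Both have gradients of norm at most $Ck^{-1/2}(1+\|G\|^2)$. An odd polynomial has mean zero under every centered Gaussian law. The Gaussian Poincar\'e inequality, applied to each component of the mixture, therefore bounds both $L^2$ norms by $Ck^{-1/2}$. Hence the last term of \eqref{eq:cond} contributes at most $C/k$ to $\E|Z|$.

\emph{Step 2: averaging over $x$ and $h$.} By \eqref{eq:ts},
\[
s-\bar s=Q_1(x)+Q_2(h),\qquad Q_i(z):=z^\top B_iz-\Tr B_i.
\]
The form $z^\top B_iz$ is a linear combination of $|zd^i|^2$ and, in Case~II, of $|z^*b^i|^2$ and $\|z\|_F^2$. The first two forms have rank at most $2p$ and coefficients $O(1/k)$. The third has coefficient $O(k^{-2})$. Therefore
\[
B_i\in\cV,\qquad\|B_i\|\le C/k,\qquad\|B_i\|_F^2\le C/k.
\]
The covariances of $x$ and $h$ differ from $I$ by elements of $\cV^\perp$. So $Q_1(x)$ and $Q_2(h)$ are centered and have second moments at most $C/k$. In (b), this holds for $Q_2(h)$ even conditionally on $x$.

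We apply \eqref{eq:cond}, and then \eqref{eq:taylor} with $s_1=\bar s$, on the event $\|G\|\le1/2$. The complementary event contributes $O(e^{-ck})$, by $|Z|\le\sqrt D$ and the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{eq:last}
\E|Z|\le\E\Psi(t,\bar s)+\E\bigl[g_{\bar s}(t)\bigl(Q_1(x)+Q_2(h)\bigr)\bigr]+C/k.
\end{equation}

In (a), the first term of \eqref{eq:last} equals $\sigma\sqrt{2/\pi}\sqrt{1+y^\top My}$. The second is $O(1/k)$ by \eqref{eq:ibp} with $\Sigma=I+M$ and $B=\diag(B_1,B_2)$. This proves (a).

In (b), put $\lambda:=v^\top M(x)v$, so that $|\lambda|\le1/8$. Then
\[
\E[\Psi(t,\bar s)\mid x]=\sigma\Psi\bigl(\ip ux,1-|u|^2+\lambda\bigr).
\]
By \eqref{eq:taylor}, the first term of \eqref{eq:last} is at most $\sigma\bigl(\sqrt{2/\pi}+\E[\phi(u,x)\lambda]+C\E\lambda^2\bigr)$. The contribution of $Q_2$ is $O(1/k)$, by \eqref{eq:ibp} applied conditionally on $x$. Finally,
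\[
\E[g_{\bar s}(t)\mid x]=\sigma^{-1}g_{1-|u|^2+\lambda}(\ip ux)=\sigma^{-1}\phi(u,x)+O(|\lambda|).
\]
By \eqref{eq:ibp}, the contribution of $Q_1$ is at most $C/k+C\E|\lambda Q_1(x)|\le C/k+C\E\lambda^2$. This proves (b).\qed

\end{document}
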